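# Modified scattering for the Dirac–Coulomb equation at the sharp threshold of regularity and decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and modified scattering for the three-dimensional Dirac equation with Coulomb–Hartree nonlinearity when $\langle x\rangle^{1/2}\psi_0$ is small in $H^{1/2}$. The result holds for every mass $m\ge0$. For $m>0$ neither exponent can be lowered, however large the other is, because there are then arbitrarily small solitary waves.

## 1. Introduction

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the Dirac matrices, $D=-i\nabla$, $m\ge0$ and $\kappa=\pm1$. For $\psi:\mathbb R^{1+3}\to\mathbb C^4$ consider
$$i\partial_t\psi=\mathcal D\psi+\kappa I[\psi]\psi,\qquad \psi(0)=\psi_0,\qquad \mathcal D=\alpha\cdot D+m\beta,\quad I[\psi]=|x|^{-1}*|\psi|^2. \tag{1.1}$$
Put
$$\omega=(m^2-\Delta)^{1/2},\quad U(t)=e^{-it\mathcal D},\quad \Pi_\pm=\tfrac12(1\pm\mathcal D/\omega),\quad \mathbf v=D\omega^{-1}(\Pi_+-\Pi_-).$$
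Thus $\mathbf v$ is the group velocity, and $\Phi(\mathbf v)=\sum_\pm\Phi(\pm D/\omega)\Pi_\pm$. We write $\|\cdot\|$ for the $L^2$ norm and $\|f\|_{X^{s,\gamma}}=\|\langle x\rangle^\gamma f\|_{H^s}$.

### Previous results

Cho, Kwon, Lee and Yang [1], building on Pusateri [3], treated $m=1$ with
$$\|\psi_0\|_{H^{1000}}+\|\langle x\rangle^2\psi_0\|_{H^2}+\|\langle\xi\rangle^{10}\hat\psi_0\|_{L^\infty}\ll1 .$$
They proved global existence, $t^{-3/2}$ decay, and modified scattering in the norm $\|\langle\xi\rangle^{10}\hat f\|_{L^\infty}$. As they note, Cloos [2] obtained this result by another method. These are the global results for (1.1) listed in the recent paper [4]. I know of no stronger one, and of none for $m=0$.

For the full Maxwell–Dirac system, Herr, Ifrim and Spitz [5] use three weights and nine derivatives. For the Schrödinger–Hartree equation, Hayashi, Naumkin and Ozawa [6] and Pausader and Xie [7] reach weights $\gamma>1/2$, but not the endpoint.

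### New results

**Theorem 1.** There is an absolute constant $\varepsilon_0>0$ with the following property. Let $m\geq 0$, $\psi_0\in X^{1/2,1/2}$, and
$$\varepsilon:=\big\|\omega^{1/2}(|x|^{1/2}\psi_0)\big\|\le\varepsilon_0 .$$
Then (1.1) has a unique solution $\psi\in C(\mathbb R;H^{1/2})$. With constants independent of $m$,
$$\|\omega^{1/2}\psi(t)\|\lesssim\|\omega^{1/2}\psi_0\|,\qquad I[\psi(t)](x)\lesssim\frac{\varepsilon^2}{|t|+|x|}. \tag{1.2}$$
There is $\psi_\infty\in H^{1/2}$ such that
$$\Phi(y)=\frac{\kappa}{(2\pi)^3}\sum_\pm\int\frac{|\widehat{\Pi_\pm\psi_\infty}(\xi)|^2}{|y\mp\xi/\omega(\xi)|}\,d\xi$$
is bounded and continuous, and $\mathcal R(t)=\psi(t)-U(t)e^{-i\Phi(\mathbf v)\log t}\psi_\infty$ satisfies
$$\lim_{t\to\infty}\|\mathcal R(t)\|_{H^{1/2}}=0,\qquad \|\mathcal R(t)\|\le C_m\,t^{-1/30}\|\psi_0\|_{X^{1/2,1/2}}\quad(t\ge1). \tag{1.3}$$
The analogous statement holds as $t\to-\infty$.

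We have $\varepsilon\le C_m\|\psi_0\|_{X^{1/2,1/2}}$, because $|x|^{1/2}\langle x\rangle^{-1/2}$ is a multiplier on $L^2$ and, by Hardy's inequality, on $H^1$. In particular, Theorem 1 covers data with $\|\psi_0\|_{H^1}+\|x\psi_0\|$ small (see (7.4)).

Such data need not be bounded. For smoother data we recover the pointwise conclusions of [1], with the explicit phase $\Phi\log t$ and with no smallness of the high norms.

**Theorem 2.** In Theorem 1 let $m=1$, and suppose that $\|\psi_0\|_*:=\|\psi_0\|_{H^{300}}+\|\psi_0\|_{X^{2,2}}$ is finite. Then
$$\|\psi(t)\|_{L^\infty}\le C_*\langle t\rangle^{-3/2},\qquad \|\langle\xi\rangle^{10}\widehat{\mathcal R}(t)\|_{L^\infty}\le C_*t^{-1/1000}\quad(t\ge1).$$
Here $C_*$ depends only on $\|\psi_0\|_*$, and $C_*\lesssim\|\psi_0\|_*$ if $\|\psi_0\|_*\le1$.

**Theorem 3 (sharpness).** Let $m=1$ and $\kappa=\pm1$. All sufficiently small data give global solutions with a decaying potential and modified scattering

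* in $X^{s,\gamma}$, $s,\gamma\ge0$, if and only if $s\ge\frac12$ and $\gamma\ge\frac12$;
* in $H^s\cap X^{0,\gamma}$, $s,\gamma>0$, if and only if $\frac1s+\frac1\gamma\le2$.

In every other case the space contains arbitrarily small nonzero $\phi$ such that $e^{-iEt}\phi(x-vte_3)$ solves (1.1) for some $E\in\mathbb R$ and $|v|<1$.

### Method

The logarithmic phase makes weighted norms grow, and at the endpoint there is no spare weight to absorb this growth. We use instead norms that measure the concentration of $|\psi|^2$ in the variable $x/t$ and do not see the phase.

The main step, Theorem 4.4, is linear. For small potentials of critical regularity, it bounds these norms uniformly in time for all weights $\gamma<4/7$. The nonlinear endpoint $1/2$ is an interior point of this range.

The tools include Klainerman's vector fields [11], a localized $TT^*$ estimate in the spirit of [12], and the comparison of $x/t$ with the velocity from linear long-range scattering [13]. Small or fast solitary waves for related equations appear in [7–10].

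**Conventions.** Constants are independent of $m$ unless indicated. The parameter $\mu$ ranges over $\{1,2,4,\dots\}$. We use Hardy's inequality $\||x|^{-s}f\|\lesssim\||D|^sf\|$ on $\mathbb R^d$, $0\le s<d/2$. The map $\psi(t)\mapsto\alpha_1\alpha_2\alpha_3\beta\,\psi(-t)$ changes $\kappa$ to $-\kappa$. So it suffices to treat $t\ge0$ in Theorems 1 and 2, and to construct solitary waves for $\kappa=-1$.

## 2. Free estimates

The operators
$$K_j(t)=x_j\mathcal D-tD_j-\tfrac i2\alpha_j,\qquad \Omega_{jk}=x_jD_k-x_kD_j-\tfrac i2\alpha_j\alpha_k\quad(j<k)$$
commute with $i\partial_t-\mathcal D$. Define a self-adjoint operator $\Lambda_t\ge1$ by closing the form
$$\|\Lambda_tu\|^2=\|u\|^2+\sum\|K_j(t)u\|^2+\sum\|\Omega_{jk}u\|^2$$
on Schwartz functions. With $\Lambda=\Lambda_0$ we have $\Lambda_t=U(t)\Lambda U(-t)$. Since $\mathcal D^2=\omega^2$,
$$\|\Lambda f\|\sim\|f\|+\sum\|K_j(0)f\|\sim\|f\|+\|\omega(\xi)\nabla\hat f\|\sim\|f\|+\||x|\nabla f\|+m\|xf\|. \tag{2.1}$$
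The commutators of $K_j(t)$ and $\Omega_{jk}$ with a scalar function $w$ are matrices of size $O((|t|+|x|)|\nabla w|)$. Hence
$$\|\Lambda_t(wu)\|\lesssim\|w\|_\infty\|\Lambda_tu\|+\|(|t|+|x|)|\nabla w|\,u\|. \tag{2.2}$$

Let $P_{\le N}=\varphi(\omega/N)$, where $\varphi$ is a smooth cutoff equal to $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Put $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$. By (2.1),
$$\|\Lambda P_{\le N}f\|+N\|xP_{>N}f\|\lesssim\|\Lambda f\|,\qquad\sum_{N\in2^{\mathbb Z}}\|\Lambda P_Nf\|^2\lesssim\|\Lambda f\|^2. \tag{2.3}$$

By (2.1) and Hardy's inequality, $\|\Lambda(|x|^{-1-iy}g)\|\lesssim\langle y\rangle\|\omega g\|$ for real $y$. The three lines theorem for $\Lambda^z|x|^{-z}\omega^{-z}$ therefore gives
$$\|\Lambda^{1/2}f\|\lesssim\|\omega^{1/2}(|x|^{1/2}f)\|. \tag{2.4}$$
Likewise, if $S_0\geq1$ is defined by $\|S_0f\|=\|f\|_{X^{1,1}}$, then $\|S_0^{1/2}f\|\lesssim\|f\|_{X^{1/2,1/2}}$.

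**Lemma 2.1.** Let $S\ge0$ be self-adjoint and injective. Let $p_n\le\|\cdot\|$ be seminorms indexed by dyadic numbers $n$. Suppose that $p_n(g)\le C_1(\lambda/n)^\theta\|g\|$ whenever $g=1_{S\le\lambda}g$, where $C_1\ge1$. Then
$$\sum_n n^{2\gamma}p_n(g)^2\lesssim C_1^2\|S^\gamma g\|^2\qquad(0<\gamma<\theta).$$

*Proof.* Put $g_\lambda=1_{\lambda/2<S\le\lambda}g$ for dyadic $\lambda$. Then
$$n^\gamma p_n(g)\le C_1\sum_\lambda\min\{(n/\lambda)^\gamma,(\lambda/n)^{\theta-\gamma}\}\,\lambda^\gamma\|g_\lambda\|.$$
Apply Young's inequality. ∎

### Concentration norms

Partition $[-2,2)^3$ into unit cubes. For $n\ge1$, partition $[-2^{n+1},2^{n+1})^3\setminus[-2^n,2^n)^3$ into dyadic cubes of side $2^n$. Divide each of these cubes into $\mu^3$ equal cubes, and call the resulting partition $\mathcal Q_\mu$. The cube containing $y$ has side $\sim\langle y\rangle/\mu$.

For a finite positive measure $\nu$ put $[\nu]_\mu=(\sum_{Q\in\mathcal Q_\mu}\nu(Q)^3)^{1/3}$. An *observable* is a triple $Y$ of commuting self-adjoint operators, such as $x/t$ or $\mathbf v$. Let $\nu_{Y,u}(Q)=\|1_Q(Y)u\|^2$ and $\|u\|_{Y,\mu}=[\nu_{Y,u}]_\mu^{1/2}$. This is a norm, and
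$$\|u\|_{Y,\mu}\le\|u\|^{1/3}\sup_{Q\in\mathcal Q_\mu}\|1_Q(Y)u\|^{2/3}\le\|u\|. \tag{2.5}$$

**Lemma 2.2.** For $t\ne0$, $0<\theta<1$ and every ball $B_r(z)$,
$$\|u\|_{L^2(B_r(z))}\lesssim\Big(\frac r{|t|+|z|}\Big)^\theta\|u\|^{1-\theta}\|\Lambda_tu\|^\theta. \tag{2.6}$$
For $t>0$, $0<\gamma<2/3$ and $Y\in\{x/t,\mathbf v\}$,
$$\sum_\mu\mu^{2\gamma}\|u\|_{Y,\mu}^2\lesssim\|\Lambda_t^\gamma u\|^2. \tag{2.7}$$

*Proof.* In (2.6) we may assume $r\le(|t|+|z|)/100$.

If $|z|\ge|t|/4$, the ball lies in the cone over a cap of radius $O(r/|z|)$. On $\mathbb S^2$ we have $\|g\|_{L^q}\lesssim\|g\|_{L^2}^{1-\theta}\|g\|_{H^1}^\theta$ with $\theta=1-2/q$. Apply Hölder's inequality on the cap and then in the radius. This gives (2.6), since $\Lambda_t$ controls angular derivatives.

If $|z|<|t|/4$, the ball lies in $\{|x|<|t|/2\}$. In that region put $y=x/t$, $G=1-\alpha\cdot y\ge\frac12$ and $K_j'=x_j\mathcal D-tD_j$. From $D_ju=y_j\mathcal Du-K_j'u/t$ we get $G\mathcal Du=m\beta u-\alpha\cdot K'u/t$. Therefore
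$$GD_ju=my_j\beta u+O(|K'u|/|t|).$$
Since $u^\dagger\beta u$ is real, the mass term drops out of $\partial_j(u^\dagger Gu)$. So $h=(u^\dagger Gu)^{1/2}\sim|u|$ satisfies $|\nabla h|\lesssim(|u|+|K'u|)/|t|$. Sobolev's inequality gives $\|u\|_{L^6(|x|<|t|/2)}\lesssim|t|^{-1}\|\Lambda_tu\|$. This proves (2.6) with $\theta=1$, hence also with smaller $\theta$.

Next we claim that $\|1_Q(Y)u\|\lesssim\mu^{-\theta}\|u\|^{1-\theta}\|\Lambda_tu\|^\theta$ for $Q\in\mathcal Q_\mu$. For $Y=x/t$ this follows from (2.6).

For $Y=\mathbf v$ let $f=U(-t)u$. We may assume that $\mu$ is large and that $Q$ meets the closed unit ball. We must estimate $\hat f$ on the sets $\{\pm\xi/\omega\in Q\}$.

* If $Q\subset\{|y|\ge\frac14\}$, these sets lie in cones of aperture $O(1/\mu)$, and the angular argument applies.
* Otherwise $Q\subset\{|y|\le\frac12\}$, and the sets have measure $O(m^3\mu^{-3})$. Use Hölder's inequality and $m\|\hat f\|_{L^6}\lesssim\|\Lambda f\|$.

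The claim, (2.5) and Lemma 2.1 give (2.7). ∎

**Lemma 2.3.** If $m\le1$, $r\ge1$ and $T>0$, then
$$\frac1T\int_T^{2T}\sup_z\|U(t)g\|^2_{L^2(B_r(z))}\,dt\lesssim\frac r{\sqrt T}\|g\|_{H^1}^2 .$$

*Proof.* By (2.1), $\|\Lambda\langle D\rangle^{-2}1_{B_r(0)}\|_{L^2\to L^2}\lesssim r$. Translation invariance and (2.6) give
$$\|1_{B_r(z)}U(t-s)\langle D\rangle^{-2}1_{B_r(z')}\|_{L^2\to L^2}\lesssim r|t-s|^{-1/2}.$$
For any measurable $z(t)$, apply the $TT^*$ argument and Schur's test to the map $g\mapsto1_{B_r(z(t))}U(t)\langle D\rangle^{-1}g$. ∎

**Lemma 2.4.** Let $Y,Y'$ be observables with $|Y'|\le1$. Then
$$\|u\|_{Y,\mu}\lesssim\|u\|_{Y',\mu}+d,\qquad d=\sup_{k\in\mathbb R^3}\langle k/\mu\rangle^{-1}\|(e^{ik\cdot Y}-e^{ik\cdot Y'})u\|.$$

*Proof.* Take $\rho\in C_c^\infty((-2,2)^3)$ equal to $1$ on the closed unit ball. By Fourier inversion,
$$\|(1-\rho(Y))u\|=\|(\rho(Y')-\rho(Y))u\|\lesssim d.$$
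This handles the cubes outside $[-2,2)^3$.

The remaining cubes have the form $Q_j=\mu^{-1}(j+[0,1)^3)$, $j\in\mathbb Z^3$. Take a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]^3$ and $\hat\chi$ supported in the unit ball. Parseval's identity for Fourier series gives
$$\sum_j\|(\chi(\mu Y-j)-\chi(\mu Y'-j))u\|^2=c\int|\hat\chi(k)|^2\|(e^{i\mu k\cdot Y}-e^{i\mu k\cdot Y'})u\|^2dk\lesssim d^2 .$$
Finally, $\|\chi(\mu Y'-j)u\|^2\lesssim\sum_l\langle j-l\rangle^{-4}\nu_{Y',u}(Q_l)$. Apply Young's inequality in $\ell^3$. ∎

Define
$$E_k(t)=e^{ik\cdot x/t}-e^{ik\cdot\mathbf v},\qquad\mathcal E_\mu(t,u)=(\mu/t)^{1/4}\|\omega^{-1/2}u\|^{1/2}\|(\mu+\Lambda_t)^{1/2}u\|^{1/2}.$$

**Lemma 2.5.** For $t>0$ and all $k$, $\ \|E_k(t)u\|\lesssim\langle k/\mu\rangle\,\mathcal E_\mu(t,u)$.

*Proof.* By increasing $\mu$ we may assume $|k|\le\mu$. Put $h=k/t$, $f=U(-t)u$ and $b(\xi)=e^{it\mathcal D(\xi)}e^{-it\mathcal D(\xi-h)}$. Then
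$$U(-t)E_k(t)u=b(D)(e^{ih\cdot x}-1)f+(b(D)-e^{ik\cdot\mathbf v})f .$$
We have $|\nabla\Pi_\pm|+|\nabla^2\omega|\lesssim1/\omega$. Taylor's formula when $|h|\le\omega/2$, and unitarity otherwise, give
$$|b-e^{ik\cdot\mathbf v}|\lesssim\min\{1,\mu^2/(t\omega)\}.$$
So the second term has norm $\lesssim(\mu^2/t)^{1/4}\|\omega^{-1/4}f\|\le\mathcal E_\mu(t,u)$.

For the first term, split $f=P_{\le n}f+P_{>n}f$. By (2.3) and interpolation,
$$\|(e^{ih\cdot x}-1)f\|\lesssim n^{1/2}\|\omega^{-1/2}f\|+(|h|/n)^{1/2}\|\Lambda^{1/2}f\|.$$
Optimize over $n>0$. ∎

## 3. Admissible potentials

For $W\in C^1(\mathbb R^3)$ let
$$\|W\|_{(\mu)}=\Big(\sum_{Q\in\mathcal Q_\mu}\sup_{y\in Q}\big[\langle y\rangle^{1/2}\big(|W|+\mu^{-1}\langle y\rangle|\nabla W|\big)\big]^3\Big)^{1/3}.$$
Hölder's inequality over the cubes gives
$$\|W(Y)u\|+\mu^{-1}\big\|\langle Y\rangle|\nabla W|(Y)u\big\|\lesssim\|W\|_{(\mu)}\|\langle Y\rangle^{-1/2}u\|_{Y,\mu}. \tag{3.1}$$

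A real $V\in L^\infty((0,\infty)\times\mathbb R^3)$ is **$\eta$-admissible** if
$$V(t,x)=t^{-1}\sum_\mu W_\mu(t,x/t),\qquad\sup_{t>0}\sum_\mu\|W_\mu(t)\|_{(\mu)}\le\eta,$$
with real, jointly measurable $W_\mu$. No estimate below depends on $\|V\|_{L^\infty}$. We write $V_{\le M}$ and $V_{>M}$ for the partial sums over $\mu\le M$ and $\mu>M$. The unitary propagator of $i\partial_tu=(\mathcal D+V)u$ is denoted by $U_V(t,s)$.

**Lemma 3.1.** Suppose $\sum_\mu\mu[\nu]_\mu<\infty$. Then $|y|^{-1}*\nu=\sum_\mu W_\mu[\nu]$, where $W_\mu[\nu]\ge0$ and
$$\|W_\mu[\nu]\|_{(\mu)}+\|\langle y\rangle W_\mu[\nu]\|_\infty\lesssim\begin{cases}\nu(\mathbb R^3),&\mu=1,\\ \mu[\nu]_\mu,&\mu\ge2.\end{cases}$$
For dyadic $M\geq1$ we also have $\sum_{\mu>M}W_\mu[\nu]\ge(|y|^{-1}1_{|y|\le1/(4M)})*\nu$.

*Proof.* Take a smooth nonincreasing $\chi$ equal to $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. Put $\chi_1=1-\chi$, and $\chi_\mu(s)=\chi(\mu s/2)-\chi(\mu s)$ for $\mu\ge2$. Define
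$$W_\mu[\nu](y)=\int\chi_\mu\Big(\frac{|y-z|}{\langle y\rangle}\Big)\frac{d\nu(z)}{|y-z|}.$$
The quantity $|W_\mu|+\mu^{-1}\langle y\rangle|\nabla W_\mu|$ is $O(\langle y\rangle^{-1}\nu(\mathbb R^3))$ for $\mu=1$. For $\mu\ge2$ it is $O(\mu\langle y\rangle^{-1}\nu(B_{\langle y\rangle/\mu}(y)))$. This ball meets only a bounded number of cubes near the one containing $y$. The assertions follow. ∎

Since $I[u](x)=t^{-1}(|y|^{-1}*\nu_{x/t,u})(x/t)$, Lemma 3.1 and (2.7) give
$$I[u](x)\lesssim(t+|x|)^{-1}\|u\|\,\|\Lambda_tu\|. \tag{3.2}$$

**Lemma 3.2.** If $V$ is $\eta$-admissible, $|\sigma|\le1$ and $0\le\gamma<2/3$, then
$$\|\omega^\sigma V(t)u\|\lesssim\frac\eta t\|\omega^\sigma u\|,\qquad\|\Lambda_t^\gamma V(t)u\|\lesssim\frac\eta t\|\Lambda_t^\gamma u\| .$$

*Proof.* The definition gives $\|V(t)\|_{L^\infty}+\|\nabla V(t)\|_{L^3}\lesssim\eta/t$. Sobolev's inequality yields the case $\sigma=1$. Duality and interpolation give the other $\sigma$.

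For the second bound let $w=W_\mu(t,x/t)$ and $a=\|W_\mu(t)\|_{(\mu)}$. By (2.2) and (3.1),
$$\|wu\|\lesssim a\|u\|_{x/t,\mu},\qquad\|\Lambda_twu\|\lesssim a\|\Lambda_tu\|+a\mu\|u\|_{x/t,\mu}.$$
By interpolation, $\|(\mu+\Lambda_t)^\gamma wu\|\lesssim a\|(\mu+\Lambda_t)^\gamma u\|$. This proves $\|\Lambda_t^\gamma wu\|\lesssim a\|\Lambda_t^\gamma u\|$ when $u=1_{\Lambda_t>\mu}u$.

When $u=1_{\Lambda_t\le\mu}u$, (2.7) gives
$$\|wu\|\lesssim a\mu^{-\gamma}\|\Lambda_t^\gamma u\|,\qquad \|\Lambda_twu\|\lesssim a\mu^{1-\gamma}\|\Lambda_t^\gamma u\|,$$
which imply the same bound. Sum over $\mu$. ∎

**Lemma 3.3.** If $V$ is $\eta$-admissible, $m\le1$ and $\sqrt T\le M\le T$, then
$$\int_T^{2T}\|V_{>M}(t)U(t)g\|\,dt\lesssim\eta\,(\sqrt T/M)^{1/6}\|g\|_{H^1}.$$

*Proof.* Let $\rho=(M/\sqrt T)^{1/2}$ and $t\in[T,2T]$. If $\mu>M$ and $Q\in\mathcal Q_\mu$ meets $\{\langle y\rangle\le\rho\}$, then $tQ$ lies in a ball of radius $r=C\rho T/M\ge1$. By (3.1) and (2.5),
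$$\|V_{>M}(t)u\|\lesssim\frac\eta T\|u\|^{1/3}\Big(\rho^{-1}\|u\|^2+\sup_z\|u\|^2_{L^2(B_r(z))}\Big)^{1/3}.$$
Now use Hölder's inequality in $t$ and Lemma 2.3, noting that $r/\sqrt T=C/\rho$. ∎

## 4. The linear theorem

In this section $V$ is $\eta$-admissible, and $\eta$ is below a small absolute constant.

**Proposition 4.1.** Let $N>0$, $N\ge m$, $\|g\|\le1$ and $\|\omega g\|\le N$.

(a) For all $s,t\ge0$, $\ \|\omega^{3/4}U_V(t,s)g\|\lesssim N^{3/4}$.

(b) If also $\|\Lambda g\|\le\lambda$ with $\lambda\ge1$, then
$$\|\Lambda_t^{3/5}U_V(t,0)g\|\lesssim\lambda^{3/5}(1+Nt/\lambda^2)^{C\eta}.$$

*Proof.* The rescaling $(t,x,m)\mapsto(Nt,Nx,m/N)$ preserves admissibility and the vector fields. So we may take $N=1$ and $m\le1$.

In (b) put $s=0$. It suffices to treat $t\le\lambda^2$, since Lemma 3.2 and Gronwall's inequality handle later times. In (a) put $\lambda=\infty$. Let $u(t)=U_V(t,s)g$.

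Fix a dyadic $L\ge2$. Call a dyadic interval $[T,2T)$ *dispersive* if $L\le T\le\lambda^2/L$. For such $T$ put
$$M_T=T^{1/2}\min\{T,\lambda^2/T\}^{1/4}.$$
Define an $\eta$-admissible potential $\tilde V$ as follows. It equals $0$ for $t<1/L$, equals $V_{\le M_T}$ on each dispersive interval, and equals $V$ on the remaining intervals. Only $O(\log L)$ remaining dyadic intervals meet $[0,\lambda^2]$. Let $u_L(t)=U_{\tilde V}(t,s)g$.

*Bounds for $u_L$.* The dispersive intervals together form one interval $J$, possibly empty. On it,
$$\int_J\|\nabla\tilde V\|_\infty dt\lesssim\eta\sum_T\frac{M_T}T\lesssim\eta,\qquad\int_J\|(t+|x|)\nabla\tilde V\|_\infty dt\lesssim\eta\sum_TM_T\lesssim\eta\lambda .$$
Commute the equation with $\nabla$, $K_j$ and $\Omega_{jk}$. This shows that, within $J$, the propagator is uniformly bounded in $H^1$ and in the norms $\|(\lambda+\Lambda_t)\,\cdot\,\|$. By interpolation it is bounded in the norms $\|(\lambda+\Lambda_t)^{5/8}\,\cdot\,\|$.

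By Lemma 3.2, each remaining dyadic interval costs a factor $e^{C\eta}$. Thus
$$\|u_L(t)\|_{H^1}\lesssim L^{C\eta},\qquad\text{and in (b)}\quad\|\Lambda_t^{5/8}u_L(t)\|\lesssim\lambda^{5/8}L^{C\eta}. \tag{4.1}$$

*The error.* By unitarity, $\|u(t)-u_L(t)\|\le\int_0^{\lambda^2}\|(V-\tilde V)u_L\|\,d\tau$. We have $|V|\le\eta\tau^{-1/2}|x|^{-1/2}$. By Hardy's inequality, the times $\tau<1/L$ therefore contribute $O(L^{-1/2+C\eta})$.

On a dispersive interval, write $u_L$ by Duhamel's formula from time $T$ as a superposition of free waves. Their total $H^1$ norm is $O(L^{C\eta})$, by (4.1) and Lemma 3.2. By Lemma 3.3 the interval contributes $O(L^{C\eta}\min\{T,\lambda^2/T\}^{-1/24})$. Summing over $T$,
$$\|u(t)-u_L(t)\|\lesssim L^{-1/25}. \tag{4.2}$$

Interpolation between (4.1) and (4.2) gives
$$\|u_{2L}-u_L\|_{H^{3/4}}\lesssim L^{-1/100+C\eta},\qquad\|\Lambda_t^{3/5}(u_{2L}-u_L)\|\lesssim\lambda^{3/5}L^{-1/625+C\eta}.$$
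For small $\eta$ we can sum the series $u=u_2+\sum_L(u_{2L}-u_L)$ in these norms. ∎

**Corollary 4.2.** For $s,t\ge0$, $\ \|\omega^{\pm1/2}U_V(t,s)g\|\lesssim\|\omega^{\pm1/2}g\|$. If $g\in H^{1/2}$, then
$$\lim_{n\to\infty}\ \sup_{t\geq0}\|\omega^{1/2}P_{>n}U_V(t,0)g\|=0 .$$

*Proof.* Apply (a) and Lemma 2.1 with $S=\omega$ and $p_n(g)=\|1_{n/2<\omega\le n}U_V(t,s)g\|$. This gives the exponent $+1/2$, and duality gives $-1/2$. The last assertion holds for $g\in H^1$ by (a), and in general by density. ∎

**Lemma 4.3.** If $u(\tau)=U_V(\tau,0)g$ and $0<s\le t$, then
$$\|e^{ik\cdot\mathbf v}u(t)-U_V(t,s)e^{ik\cdot\mathbf v}u(s)\|\lesssim\langle k/\mu\rangle\int_s^t\mathcal E_\mu(\tau,u(\tau))\frac{d\tau}\tau .$$

*Proof.* Since $\mathbf v$ commutes with $\mathcal D$, the left side is at most $\int_s^t\|[V,e^{ik\cdot\mathbf v}]u\|\,d\tau$. Since $e^{ik\cdot x/\tau}$ commutes with $V$, we have $[V,e^{ik\cdot\mathbf v}]=E_kV-VE_k$. Apply Lemma 2.5 to $u$ and to $Vu$. By Lemma 3.2, $\mathcal E_\mu(\tau,Vu)\lesssim\tau^{-1}\mathcal E_\mu(\tau,u)$. ∎

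**Theorem 4.4.** For $0<\gamma<4/7$,
$$\sup_{t>0}\sum_\mu\mu^{2\gamma}\|U_V(t,0)g\|_{x/t,\mu}^2\lesssim\|\Lambda^\gamma g\|^2 .$$

*Proof.* Let $\|g\|\le1$, $\|\Lambda g\|\le\lambda$ with $\lambda\ge1$, and $A=\mu/\lambda\ge2$. By Lemma 2.1 it suffices to prove
$$\|U_V(t,0)g\|_{x/t,\mu}\lesssim A^{-4/7}. \tag{4.3}$$
Let $N_0$ be the smallest dyadic number with $N_0\ge A^8\mu^2/t$. By (2.3), (2.7) and Proposition 4.1(b), the part $P_{\le N_0}g$ contributes $O(A^{-3/5+C\eta})$.

For dyadic $N>N_0$ with $P_Ng\neq0$ (so that $N\geq m$), put
$$u_N(\tau)=U_V(\tau,0)P_Ng,\qquad c_N=\|P_Ng\|+\lambda^{-1}\|\Lambda P_Ng\|,\qquad t_N=A^8\mu^2/N\le t .$$
By (2.3), $\sum c_N^2\lesssim1$. For $\tau\ge t_N$ we have $N\tau/\lambda^2\le(N\tau/\mu^2)^2$. So Corollary 4.2 and Proposition 4.1(b) give
$$\mathcal E_\mu(\tau,u_N(\tau))\lesssim c_N\Big(\frac{\mu^2}{N\tau}\Big)^{1/4}\Big(\frac{N\tau}{\lambda^2}\Big)^{C\eta}\lesssim c_N\Big(\frac{\mu^2}{N\tau}\Big)^{1/8}. \tag{4.4}$$

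Apply Lemma 2.4 to $u_N(t)$ with $Y=\mathbf v$ and $Y'=U_V(t,t_N)\,\mathbf v\,U_V(t_N,t)$. By Lemma 4.3 and (4.4), $d\lesssim c_N/A$. Using (2.7) and Proposition 4.1(b) at time $t_N$, we obtain
$$\|u_N(t)\|_{\mathbf v,\mu}\lesssim\|u_N(t_N)\|_{\mathbf v,\mu}+c_N/A\lesssim c_NA^{-3/5+C\eta}.$$

Let $\Delta_n=1_{n/2<\omega\le n}$, which commutes with $\mathbf v$. The last bound and Corollary 4.2 give
$$\|\Delta_nu_N(t)\|_{\mathbf v,\mu}\lesssim c_N\min\{A^{-3/5+C\eta},(n/N)^{1/2},(N/n)^{1/2}\}.$$
Put $u_{\rm hi}=\sum_{N>N_0}u_N(t)$. We have $\nu_{\mathbf v,u}=\sum_{n\in2^{\mathbb Z}}\nu_{\mathbf v,\Delta_nu}$, and $[\cdot]_\mu$ is subadditive. Young's inequality therefore gives
$$\|u_{\rm hi}\|_{\mathbf v,\mu}\le\Big(\sum_n\|\Delta_nu_{\rm hi}\|^2_{\mathbf v,\mu}\Big)^{1/2}\lesssim A^{-3/5+C\eta}\log A .$$

Finally apply Lemma 2.4 to $u_{\rm hi}$ with $Y=x/t$ and $Y'=\mathbf v$. By Lemma 2.5 and (4.4),
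$$d\lesssim\sum_{N>N_0}(\mu^2/(Nt))^{1/8}\lesssim1/A.$$
Since $3/5>4/7$, (4.3) follows for small $\eta$. ∎

## 5. Proof of Theorem 1

Let $\|f\|_{\mathcal M}=\|I[f]\|_\infty^{1/2}$. This is a translation-invariant norm, and $\|f\|_{\mathcal M}\lesssim\||D|^{1/2}f\|$. Cauchy–Schwarz gives $|x|^{-1}*(|f_1||f_2|)\le(I[f_1]I[f_2])^{1/2}$. Also $\int I[f]|g|^2=\int I[g]|f|^2$. Hence
$$\big\|\big(|x|^{-1}*(|f_1||f_2|)\big)f_3\big\|\le\|f_i\|\prod_{j\ne i}\|f_j\|_{\mathcal M}\qquad(i=1,2,3). \tag{5.1}$$
Uniqueness in $C_tH^{1/2}$ follows from (5.1) and Gronwall's inequality.

**Existence.** Put $V^0=0$, $\psi^n(t)=U_{V^n}(t,0)\psi_0$ and $V^{n+1}=\kappa I[\psi^n]$. Suppose $V^n$ is $\eta$-admissible with $\eta$ small. Then Corollary 4.2, Theorem 4.4 and (2.4) give
$$\|\omega^{1/2}\psi^n(t)\|\lesssim\|\omega^{1/2}\psi_0\|,\qquad\|\psi^n(t)\|^2+\sum_\mu\mu\|\psi^n(t)\|^2_{x/t,\mu}\lesssim\varepsilon^2 . \tag{5.2}$$
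So $V^{n+1}$ is bounded. By Lemma 3.1 it is $C_0\varepsilon^2$-admissible, with $C_0$ absolute. Take $\eta=C_0\varepsilon^2$ and $\varepsilon_0$ small. Then (5.2) holds for every $n$ by induction.

By (5.1),
$$\|\psi^{n+1}(t)-\psi^n(t)\|\lesssim\|\omega^{1/2}\psi_0\|^2\int_0^t\|\psi^n-\psi^{n-1}\|\,d\tau .$$
So $\psi^n$ converges in $C([0,T];L^2)$ for every $T$. The limit $\psi$ satisfies (5.2) by Fatou's lemma and solves (1.1) by (5.1).

Hence $V=\kappa I[\psi]$ is $\eta$-admissible and $\psi(t)=U_V(t,0)\psi_0$. Lemma 3.1 gives (1.2). Corollary 4.2 gives continuity in $H^{1/2}$.

**The limiting density.** Let $t\ge1$, and let $C_\psi$ denote constants of the form $C_m\|\psi_0\|_{X^{1/2,1/2}}$.

If $g=1_{S_0\le\lambda}g$, then $\|\Lambda g\|+\|\omega g\|\le C_m\lambda\|g\|$. Proposition 4.1(b), with both parameters equal to $C_m\lambda$, gives $\|\Lambda_t^{3/5}U_V(t,0)g\|\le C_m\lambda^{3/5}t^{C\eta}\|g\|$. Lemma 2.1, applied to the dyadic spectral projections of $\Lambda_t$, yields
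$$\|\Lambda_t^{1/2}\psi(t)\|\le C_\psi t^{C\eta}. \tag{5.3}$$
Corollary 4.2 and Hardy's inequality in $\xi$ give $\|\omega^{-1/2}\psi(t)\|\lesssim\||x|^{1/2}\psi_0\|$. Therefore $\mathcal E_1(t,\psi(t))\le C_\psi t^{-1/5}$.

By Lemma 4.3, $\langle\psi(t),e^{ik\cdot\mathbf v}\psi(t)\rangle$ converges at the rate $C_\psi\langle k\rangle t^{-1/5}$. So the measures $\nu_{\mathbf v,\psi(t)}$, which live on the closed unit ball, converge weakly to a measure $\nu_\infty$. With $\nu_t=\nu_{x/t,\psi(t)}$, Lemma 2.5 gives
$$\|E_k(t)\psi(t)\|+|\hat\nu_t(k)-\hat\nu_\infty(k)|\le C_\psi\langle k\rangle t^{-1/5}. \tag{5.4}$$

Thus $\nu_t\to\nu_\infty$ weakly. Enlarging each cube slightly to an open cube, we get $[\nu_\infty]_\mu\lesssim\liminf_t[\nu_t]_\mu$. So $\sum_\mu\mu[\nu_\infty]_\mu\lesssim\varepsilon^2$. By Lemma 3.1, $\Phi:=\kappa|y|^{-1}*\nu_\infty$ is bounded and continuous.

**Modified scattering.** Fix $\chi\in C_c^\infty(B_{1/4}(0))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For dyadic $M\ge1$ let $G_M(y)=(1-\chi(My))/|y|$. Then $|\hat G_M(k)|\lesssim|k|^{-2}\langle k/M\rangle^{-10}$. Fourier inversion and (5.4) give
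$$\big\|\big((G_M*\nu_t)(x/t)-(G_M*\nu_\infty)(\mathbf v)\big)\psi(t)\big\|\le C_\psi M^2t^{-1/5}.$$

Let $(\nu,Y)$ be either $(\nu_t,x/t)$ or $(\nu_\infty,\mathbf v)$. By Lemma 3.1, (3.1), (2.7) and (5.3),
$$\big\|\big((|y|^{-1}-G_M)*\nu\big)(Y)\psi(t)\big\|\lesssim\sum_{\mu>M}\mu[\nu]_\mu\|\psi(t)\|_{Y,\mu}\le C_\psi M^{-1/2}t^{C\eta}.$$
Choosing $M\sim t^{2/25}$, we obtain $\|(tV(t)-\Phi(\mathbf v))\psi(t)\|\le C_\psi t^{-1/30}$.

Hence $g(t)=e^{i\Phi(\mathbf v)\log t}U(-t)\psi(t)$ satisfies $\|g'(t)\|\le C_\psi t^{-31/30}$. It converges in $L^2$ to some $\psi_\infty$ at the rate in (1.3). By the last assertion of Corollary 4.2 it also converges in $H^{1/2}$.

Finally $\nu_{\mathbf v,g(t)}=\nu_{\mathbf v,\psi(t)}$, so $\nu_\infty=\nu_{\mathbf v,\psi_\infty}$. This is the stated formula for $\Phi$. ∎

## 6. Proof of Theorem 2

We write $t^{0+}$ for a power whose exponent can be made as small as needed by decreasing the absolute constant $\varepsilon_0$.

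**Sobolev norms.** Write $I[\psi]\psi$ as the telescoping sum of the terms
$$I[P_{\le N}\psi]P_{\le N}\psi-I[P_{\le N/2}\psi]P_{\le N/2}\psi .$$
Each has frequency $O(N)$. Since $P_{\le N}$ is bounded on $\mathcal M$, (5.1) bounds its $L^2$ norm by $C\|V\|_\infty\|P_N\psi\|$. So $\|V\psi\|_{H^{300}}\lesssim\|V\|_\infty\|\psi\|_{H^{300}}$.

By (1.2), regularity persists and $\|\psi(t)\|_{H^{300}}\le C_*\langle t\rangle^{0+}$. Then $V\in C_tW^{2,\infty}$, so $\psi\in C_tX^{2,2}$. This makes all the quantities below finite, and bounded by $C_*$ at $t=1$. From now on $t\ge1$.

**One vector field.** Let $\mathcal P=i\partial_t-\mathcal D$, $Z_j=t\partial_j+x_j\partial_t$ and $\tilde Z_j=Z_j-\alpha_j/2$. Then
$$\mathcal P\tilde Z_j=(Z_j+\alpha_j/2)\mathcal P,\qquad i\tilde Z_j=K_j(t)+x_j\mathcal P. \tag{6.1}$$
Let $e_n=\|Z^{\le n}\psi(t)\|$. Since $|xV|\lesssim\varepsilon^2$, we have $\|\Lambda_t\psi\|\lesssim e_1$.

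Let $J^0=|\psi|^2$ and $J^n=\psi^\dagger\alpha_n\psi$. With summation over $n$,
$$\partial_tJ^0=-\partial_nJ^n,\qquad\partial_tZ_jJ^0=-\partial_nZ_jJ^n+\partial_tJ^j+\partial_jJ^0 .$$
For a kernel $k(x)$ we have $Z_j(k*F)=k*Z_jF+(x_jk)*\partial_tF$. Use these identities and move the spatial derivatives onto the kernels. We get
$$|ZV|\lesssim|x|^{-1}*|Z^{\le1}J|,\qquad|Z^2V|\lesssim|x|^{-1}*|Z^{\le2}J|+\sum_b|b*\partial_tJ|. \tag{6.2}$$
Here $b$ ranges over finitely many kernels that are homogeneous of degree $0$ and smooth away from $0$.

By (5.1), (6.1) and (6.2), $\|\mathcal P\tilde Z_j\psi\|\lesssim\varepsilon^2t^{-1}e_1$. So $e_1\le C_*t^{0+}$.

**Two vector fields.** Let $q=\|\Lambda_t\psi\|+\sum_j\|\Lambda_t\tilde Z_j\psi\|$. By (3.2), $I[Z^{\le1}\psi]\lesssim e_1q/(t+|x|)$. Hence $|ZV|\lesssim\varepsilon(e_1q)^{1/2}/(t+|x|)$. Then (6.1) gives $q\lesssim e_2+(e_1q)^{1/2}$, so $q\lesssim e_2$.

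Put $I_2=|x|^{-2}*|\psi|^2$ and $\rho=t+|x|$. Use (2.6) on the balls $B_r(x)$ with dyadic $r\in[\rho^{-2},\rho]$, the $L^\infty$ norm for smaller distances, and the $L^2$ norm for larger ones. For any $\sigma>0$ this gives
$$|\nabla V|\le I_2\lesssim_\sigma\rho^{-2+\sigma}(e_1+\|\psi\|_\infty)^2. \tag{6.3}$$
Substitute $\partial_tJ=|x|^{-2}x_j(Z_jJ-t\partial_jJ)$ in $b*\partial_tJ$ and integrate by parts. This gives
$$\|b*\partial_tJ\|_\infty\lesssim\big\||x|^{-1}*|ZJ|\big\|_\infty+t\|I_2\|_\infty\lesssim\varepsilon t^{-1}(e_1e_2)^{1/2}+t\|I_2\|_\infty .$$

Combining these bounds with (5.1), (6.1) and (6.2), we find
$$\|\mathcal P\tilde Z_l\tilde Z_j\psi\|\lesssim t^{-1}\big(\varepsilon^2e_2+\varepsilon e_1^{3/2}e_2^{1/2}+t^2\|I_2\|_\infty\big)\lesssim t^{-1}(\varepsilon^2e_2+C_*t^{0+}).$$
Thus $e_2\le C_*t^{0+}$.

Next, $K_j\psi=i\tilde Z_j\psi-x_jV\psi$, and commuting the equation with $x$ gives $\|\rho\psi\|\le C_*t$. So (2.2) and (6.3) yield $\|\Lambda_tK_j\psi\|\le C_*t^{0+}$.

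Let $f=U(-t)\psi$. Then $x_jf=\mathcal D^{-1}(K_j(0)-\frac i2\alpha_j)f$, and (2.1) with $m=1$ gives
$$\|\langle x\rangle^2f(t)\|+\|f(t)\|_{H^{300}}\le C_*t^{0+}. \tag{6.4}$$

**Conclusion.** Theorem 4.4 with $\gamma=5/9$ gives $\mu[\nu_\infty]_\mu\le C_*\mu^{-1/9}$. So $\Phi\in C^{1/9}$ by Lemma 3.1. With $g$ as in Section 5, (6.4) now gives $\|\hat g(t)\|_{C^{1/9}}\le C_*t^{0+}$.

For $t\le t'\le2t$ put $h=\hat g(t')-\hat g(t)$. By (1.3) and (6.4),
$$\|h\|_{L^2(B_1(\xi))}\le C_*\langle\xi\rangle^{-150}t^{-1/60}t^{0+}.$$
Therefore
$$|h(\xi)|\lesssim\|h\|_{L^2(B_1(\xi))}^{2/29}\|h\|_{C^{1/9}}^{27/29}\le C_*\langle\xi\rangle^{-10}t^{-1/1000}.$$
Dyadic summation proves the bound on $\widehat{\mathcal R}$. The same interpolation applied to $\hat g(1)$ then gives $\sup_{t\geq1}\|\langle\xi\rangle^{10}\hat f(t)\|_\infty\le C_*$.

Pointwise decay follows from this, (6.4), and Pusateri's linear estimate ([3]; [1, Proposition 2.1]) applied to $F=\Pi_\pm f$:
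$$\|e^{\mp it\langle D\rangle}F\|_\infty\lesssim\langle t\rangle^{-3/2}\|\langle\xi\rangle^6\hat F\|_\infty+\langle t\rangle^{-31/20}\big(\|\langle x\rangle^2F\|+\|F\|_{H^{50}}\big).\qquad∎$$

## 7. Small solitary waves

**Proposition 7.1.** Let $m=1$, $\kappa=-1$ and $N,R\ge1$. Put $v=(1-N^{-2})^{1/2}$ and $a=(1-R^{-2})^{1/2}$. Then (1.1) has a nonzero solution $e^{-iat/N}\phi(x-vte_3)$ such that, for all $s,\gamma\ge0$,
$$\|\phi\|_{H^s}\lesssim_s\frac{N^s}{\sqrt{NR}},\qquad\|\langle x\rangle^\gamma\phi\|\lesssim_\gamma\frac{(R\log(2NR))^\gamma}{\sqrt{NR}} .$$

*Proof.* All implicit constants are independent of $N$ and $R$. With $\phi(x)=N^{-1/2}R^{-2}u(x/R)$, the equation becomes
$$\mathcal Lu=I[u]u,\qquad\mathcal L(\xi)=NR^2\big(\mathcal D(\zeta)-v\zeta_3-a/N\big),\quad\zeta=\xi/R. \tag{7.1}$$
Write $\xi'=(\xi_1,\xi_2)$. With $\omega=\omega(\zeta)$,
$$N^2(\omega\mp v\zeta_3)^2=1+|\zeta'|^2+N^2(\zeta_3\mp v\omega)^2,\qquad N(\omega\mp v\zeta_3)\ge\frac\omega{2N},\qquad1-a\ge\frac1{2R^2}.$$
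So $\pm\mathcal L>0$ on the range of $\Pi_\pm(\zeta)$, and
$$|\mathcal L(\xi)|\gtrsim1+|\xi'|+|\xi|/(NR). \tag{7.2}$$

Let $\mathcal H=\mathcal H_+\oplus\mathcal H_-$ be $H^{1/2}$ with the norm $\||\mathcal L|^{1/2}u\|$, split according to the sign of $\mathcal L$. Hardy's inequality in the two variables $x'$ gives $\|u\|_{\mathcal M}\lesssim\|u\|_{\mathcal H}$.

*Step 1: existence.* We use the standard reduction for strongly indefinite functionals (cf. [14]). Let
$$F(u)=\tfrac14\int I[u]|u|^2=c\int(|x|^{-2}*|u|^2)^2,\qquad\mathcal A(u)=\tfrac12\langle\mathcal Lu,u\rangle-F(u).$$
Then $F^{1/4}$ is a norm bounded by $C\|\cdot\|_{\mathcal H}$. So $F$ is convex, and $|F'(u)w|\lesssim F(u)^{3/4}\|w\|_{\mathcal H}$.

For $u\in\mathcal H_+$, the uniformly concave function $\mathcal A(u+\cdot)$ has a unique maximizer $h(u)\in\mathcal H_-$. The map $h$ is $C^1$ by the implicit function theorem. Put $\mathcal J(u)=\mathcal A(u+h(u))$. Then $\mathcal J(0)=0$ and $\mathcal J(u)\ge\frac12\|u\|_{\mathcal H}^2-C\|u\|_{\mathcal H}^4$.

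The function $\omega-v\zeta_3$ has its minimum $1/N$ at $\zeta_*=Nve_3$, and its Hessian is $O(1/N)$ on $B_1(\zeta_*)$. Let
$$\hat u_0(\xi)=\chi(\xi-R\zeta_*)\Pi_+(\xi/R)p,$$
where $\chi\in C_c^\infty(B_1(0))$ equals $1$ near $0$ and $p$ is a unit vector in the range of $\Pi_+(\zeta_*)$. Then $\|u_0\|\sim\|u_0\|_{\mathcal H}\sim1$ and $|u_0|\lesssim\langle x\rangle^{-4}$. For $\tau\geq0$ and $w\in\mathcal H_-$,
$$\tau\lesssim|\langle\tau u_0+w,u_0\rangle|\lesssim\sup_z\|\tau u_0+w\|_{L^2(B_1(z))}\lesssim F(\tau u_0+w)^{1/4}.$$
Hence $\mathcal J(\tau u_0)\le C\tau^2-c\tau^4$.

The mountain pass theorem gives $z_n\in\mathcal H$ with $\mathcal A'(z_n)\to0$ and $\mathcal A(z_n)\to c_*\in(0,C]$. Testing $\mathcal A'(z_n)$ on $z_n$ and on $z_n^+-z_n^-$ gives
$$F(z_n)=c_*+o(1+\|z_n\|_{\mathcal H}),\qquad\|z_n\|_{\mathcal H}\lesssim F(z_n)^{3/4}+o(1).$$
So $\limsup\|z_n\|_{\mathcal H}\lesssim1$ and $F(z_n)\to c_*>0$.

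Since $F(z)\lesssim\|z\|_{L^{12/5}}^4$, the sequence does not tend to $0$ in $L^{12/5}$. Its high frequencies are uniformly small in that space. So $\|P_{\le K}z_n\|_\infty\not\to0$ for some fixed $K$. After translations, a subsequence therefore has a weak limit $u\ne0$. Local compactness shows that $u$ solves (7.1), and $\|u\|_{\mathcal H}\lesssim1$.

*Step 2: regularity.* Let $\mathfrak d=(NR)^{-1}\nabla$. We claim that $\|\mathcal L\mathfrak d^ku\|\lesssim_k1$ for all $k$. For $k=0$ this follows from (7.1) and $\|I[u]\|_\infty\lesssim1$.

Suppose it holds up to order $k$. By (7.2), $\mathfrak d^{\le k+1}u$ is bounded in $L^2$, and $\mathfrak d^{\le k}u$ is bounded in $\mathcal M$. Leibniz's rule and (5.1) give the claim at order $k+1$. This proves the $H^s$ bounds for $\phi$.

*Step 3: decay away from the potential wells.* With $q=(\xi',\xi_3/N-Rav)$, a direct computation gives
$$\mathcal L(\xi)^{-1}=\frac{N^{-1}(\mathcal D(\zeta)+v\zeta_3+a/N)}{1+|q|^2}.$$
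The numerator is affine in $q$ with bounded coefficients. So the kernel of $\mathcal L^{-1}$ is bounded by
$$\mathcal G(x)=CN(|y|^{-1}+|y|^{-2})e^{-|y|},\qquad y=(x',Nx_3).$$
Thus $|u|\le\mathcal G*(I[u]|u|)$, and $\int e^{|x|/2}\mathcal G\le C_1$ with $C_1$ absolute.

Let $\Sigma=\{I[u]\ge1/(2C_1)\}$. It is nonempty, since otherwise $\|u\|\le\frac12\|u\|$. Let $d(x)=\operatorname{dist}(x,\Sigma)$. Apply Young's inequality with the weight $e^{\min(d,n)/2}$, absorb the part outside $\Sigma$, and let $n\to\infty$. We obtain
$$\|e^{d/2}u\|\lesssim1. \tag{7.3}$$

Hardy's inequality in $x'$ and Step 2 give $\int|x-z|^{-3/2}|u|^2dx\lesssim1$. By Hölder's inequality,
$$I[u](z)\lesssim\rho^{-1}+\|u\|_{L^2(B_\rho(z))}^{2/3}.$$
So for a large absolute $\rho$, every $z\in\Sigma$ has $\|u\|_{L^2(B_\rho(z))}\gtrsim1$. Consequently $\Sigma$ is covered by $O(1)$ balls of radius $2\rho$.

*Step 4: the wells are close together.* Suppose $\ell=\operatorname{diam}\Sigma$ is large. By the covering, after a translation there is a coordinate $j$ such that $\Sigma$ avoids the slab $|x_j|<c\ell$ and has points on both sides of it.

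Let $\chi(x_j)$ increase smoothly from $0$ to $1$ across $[-1,1]$, and put $w=\chi u$. Then $(\mathcal L-I[u])w=[\mathcal L,\chi]u$. By (7.3) this has norm $O(NRe^{-c\ell/2})$. Pair it with $\partial_jw$ and take real parts. Since $\|\nabla w\|\lesssim NR$,
$$\Big|\int\partial_jI[u]\,|w|^2\Big|\lesssim(NR)^2e^{-c\ell/2}.$$
On the other hand, the self-interaction of $w$ cancels by antisymmetry, so
$$-\int\partial_jI[u]\,|w|^2=\iint\frac{x_j-z_j}{|x-z|^3}\,(\chi^2|u|^2)(x)\,((1-\chi^2)|u|^2)(z)\,dx\,dz .$$

The integrand is nonnegative unless $x_j,z_j\in[-1,1]$. That region contributes $O((NR)^2e^{-c\ell})$, by Hardy's inequality and (7.3). Two balls of radius $\rho$ centred at points of $\Sigma$ on opposite sides contribute $\gtrsim\ell^{-2}$.

Hence $\ell^{-2}\lesssim(NR)^2e^{-c\ell/2}$, so $\ell\lesssim\log(2NR)$. Translate so that $0\in\Sigma$. Then $|x|\le d(x)+\ell$, and (7.3) gives the weighted bounds. ∎

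**Proof of Theorem 3.** We use the standard interpolation inequality (see [15])
$$\|f\|_{X^{\theta s,(1-\theta)\gamma}}\lesssim\|f\|_{H^s}^\theta\|\langle x\rangle^\gamma f\|^{1-\theta},\qquad s,\gamma\ge0,\quad0<\theta<1. \tag{7.4}$$
In the positive cases the space embeds in $X^{1/2,1/2}$; for the intersection spaces take $\theta=1/(2s)$. So Theorem 1 applies.

Conversely, Proposition 7.1 and (7.4) give
$$\|\phi\|_{X^{s,\gamma}}\lesssim N^{s-1/2}R^{\gamma-1/2}\log^\gamma(2NR).$$
If $s<1/2$, take $R=1$ and $N\to\infty$. If $\gamma<1/2$, take $N=1$ and $R\to\infty$. In both cases the norm tends to $0$.

If $1/s+1/\gamma>2$, take $N=A^{1/s}$ and $R=A^{1/\gamma}$ with $A\to\infty$. Then
$$\|\phi\|_{H^s}+\|\langle x\rangle^\gamma\phi\|\lesssim A^{1-\frac1{2s}-\frac1{2\gamma}}\log^\gamma A\to0.$$

For these solutions $\|I[\psi(t)]\|_\infty$ is a positive constant, so the potential does not decay. Nor can $\mathcal R(t)$ tend to $0$ in $L^2$ for any real $\Phi$. Otherwise, comparing the times $t$ and $t+\tau$ as $t\to\infty$ would show that the solitary wave solves the free equation, which forces $\phi=0$. ∎
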